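# Ramsey goodness of trees with no dependence on the chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery, Pavez-Signé and Yan proved that every tree with maximum degree Δ and at least $C_{\Delta,k}|H|$ vertices is $H$-good, where $k=\chi(H)$. We remove the dependence on $k$ and replace $|H|$ by the independence number $m$ of $H$. It suffices that the tree has $m\cdot\min\{\Delta^{C\Delta},\,C(\Delta+\log m)\}$ vertices, where $C$ is an absolute constant. We also show that $\Omega(\Delta m)$ vertices are necessary, so the bound has the optimal order when $\Delta\ge\log m$.

## 1. Introduction

Let $\sigma(H)$ be the least size of a colour class in a proper $\chi(H)$-colouring of $H$. Burr [2] observed that every tree $T$ with $n\ge\sigma(H)$ vertices satisfies
$$R(T,H)\ge(\chi(H)-1)(n-1)+\sigma(H).$$
The tree is *$H$-good* if equality holds. Chvátal [3] proved that all trees are good for complete graphs. For $\Delta(T)\le\Delta$ and $\chi(H)=k$, the following conditions are known to suffice.

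- $n\ge C_{\Delta,k}|H|^4$, by the method of Erdős, Faudree, Rousseau and Schelp [5].
- $n\ge C_{\Delta,k}|H|\log^4|H|$, by Balla, Pokrovskiy and Sudakov [1]. They also treat trees with more than $13\Delta\alpha(H)$ leaves.
- $n\ge C_{\Delta,k}|H|$, by Montgomery, Pavez-Signé and Yan [10].

The last is, to our knowledge, the best previous general result. Its constant is not explicit, and [10] shows that $C_{\Delta,k}\ge\Delta/(100k\log\Delta)$ for large Δ. Linear bounds independent of $k$ are known for paths (Pokrovskiy and Sudakov [11]) and, in the analogous problem, for cycles (Kuang and Wang [8]).

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $H$ be a graph with $\alpha(H)\le m$, let $\Delta\ge2$, and let $T$ be an $n$-vertex tree with maximum degree at most Δ. Then $T$ is $H$-good if either*

*(a) $n\ge\Delta^{C\Delta}m$, or*

*(b) $n\ge C(\Delta+\log m)m$.*

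By (a), the constant in [10] can be taken to be $\Delta^{O(\Delta)}$ for every $k$. Moreover, $H$ may be arbitrarily larger than $T$. Part (b) allows Δ to be linear in $n$. We also remove the logarithm from the lower bound in [10].

**Theorem 2.** *There is $\Delta_0$ such that, for all $\Delta\ge\Delta_0$, $m\ge4$ and $k\ge2$, some tree with maximum degree Δ and at least $\Delta m/8$ vertices is not good for the complete $k$-partite graph $K_{m,\dots,m}$.*

Thus the threshold for goodness is $\Theta(\Delta m)$, uniformly in $k\geq 2$, when $m\ge4$ and $\Delta\ge\max\{\Delta_0,\log m\}$. For fixed Δ and $m\to\infty$ we do not determine the best constant, which lies between $\Omega(\Delta)$ and $\Delta^{O(\Delta)}$.

Write $N[U]$ for the closed neighbourhood of $U$, which includes $U$. Theorem 1 follows from an embedding theorem that makes no assumption on how large the host graph may be.

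**Theorem 3.** *Let $T,n,\Delta,m$ satisfy (a) or (b). A graph $G$ with $|G|\ge m$ contains $T$ if*

*(P1) $|N[U]|\ge n$ for every $m$-set $U$, and*

*(P2) $|N[U\cup U']|\ge2n-1$ for all disjoint $m$-sets $U,U'$ with no edge between them.*

*Proof of Theorem 1.* Put $\sigma=\sigma(H)\le m$. We show by induction on $j$ that a $T$-free graph with at least $j(n-1)+\sigma$ vertices has $j$ sets of size $m$ and one of size $\sigma$, pairwise disjoint and with no edges between different sets.

This is trivial for $j=0$. For $j\ge1$, one of (P1) and (P2) fails. If (P1) fails for $U$, delete $N[U]$ and use induction. If (P2) fails for $U,U'$, we are done when $j=1$. Otherwise delete $N[U\cup U']$ and use induction. Taking $j=\chi(H)-1$ gives a copy of $H$ in the complement. ∎

The main new step is Proposition 7, which reduces Theorem 3 to a host with $n+O(\Delta m)$ vertices. We then embed $T$ through layers of decreasing size. The layers, the greedy covering and the two-step sampling in Section 5 are adapted from the vortex method of [10]. Covering vertices through their neighbours is in the spirit of [9]. The proofs use only Hall's theorem and Chernoff's bound from outside.

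Logarithms are to base 2. A vertex set $A$ is *$(a,b)$-joined* if any two disjoint subsets of $A$ of sizes $a$ and $b$ have an edge between them. We write *$a$-joined* for $(a,a)$-joined.

## 2. Tools

We say that $A$ *$(D,a)$-expands into* $R$ if $|N[U]\cap R|\ge D|U|$ for all $U\subseteq A$ with $|U|<a$. A set $W\subseteq A$ is *weak for $(A,R,D,a)$* if $|W|<a$ and $|N[W]\cap R|\le D|W|$. The empty set is weak. The next lemma is standard; compare [1, 10].

**Lemma 4.** *Suppose $|N[U]\cap R|>2D(a-1)$ for every $a$-set $U\subseteq A$. If $W$ is an inclusion-maximal weak set, then $A\setminus W$ $(D,a)$-expands into $R\setminus W$.*

*Proof.* If $U$ violates the conclusion, then $|N[U\cup W]\cap R|\le D|U\cup W|\le2D(a-1)$. Hence $|U\cup W|<a$, and $U\cup W$ is a larger weak set. ∎

We use an abstract form of the Friedman–Pippenger–Haxell argument [6, 7], with Johannsen's roll-back (see [4]). Fix an integer $\tau\ge0$ and a finite set of *slots*, each slot $x$ having a finite list $\Gamma(x)$. An *assignment* is an injective partial function $f$ with $f(x)\in\Gamma(x)$. Put
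$$\Gamma_f(U)=\Big(\bigcup_{x\in U}\Gamma(x)\Big)\setminus\operatorname{im}f.$$
Call $f$ *safe* if $|\Gamma_f(U)|\ge|U|$ for every set $U$ of at most $\tau$ unassigned slots.

**Lemma 5.** *Let $f$ be safe.*

*(i) Every restriction of $f$ is safe.*

*(ii) If $|\Gamma_f(U)|>2\tau$ for every set $U$ of more than $\tau$ slots, then $f$ extends safely to any unassigned slot $x$.*

*Proof.* (i) Unassigning a slot returns its value to every set containing that slot.

(ii) Call a set $U$ of unassigned slots *critical* if $x\notin U$ and $|\Gamma_f(U)|=|U|\le\tau$. For critical $U,U'$,
$$|\Gamma_f(U\cup U')|\le|U|+|U'|-|\Gamma_f(U\cap U')|\le|U\cup U'|\le2\tau.$$
So $|U\cup U'|\le\tau$, and $U\cup U'$ is critical. The union $U^*$ of all critical sets is therefore critical. If $\Gamma_f(\{x\})\subseteq\Gamma_f(U^*)$, then $U^*\cup\{x\}$ contradicts safety or the hypothesis. Assigning to $x$ any element of $\Gamma_f(\{x\})\setminus\Gamma_f(U^*)$ preserves safety. ∎

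Suppose that $A$ $(D,a)$-expands into $R$, that $\rho\ge0$, and that
$$|N[U]\cap R|\ge\rho+2D(a-1)\quad\text{for every $a$-set }U\subseteq A.$$
The *standard system* for $(A,R,D,a)$ has $\tau=D(a-1)$ and gives each $v\in A$ exactly $D$ slots with list $N[v]\cap R$. The empty assignment is safe, and Lemma 5(ii) applies whenever $|\operatorname{im}f|<\rho$. We say that the system has *capacity* $\rho$.

If $v\notin R$ or $v\in\operatorname{im}f$, extending at a slot of $v$ supplies a new neighbour of $v$ in $R$. We call this *growing* a vertex from $v$.

**Corollary 6.** *Let $F$ be a forest with maximum degree at most $\Delta$, where $\Delta\ge2$. Every $m$-joined graph $G$ with $|G|\ge|F|+3\Delta m$ contains $F$.*

*Proof.* By adding edges, assume that $F$ is a tree. Root it at a leaf, so each vertex has at most $\Delta-1$ children. Every $m$-set $U$ has $|N[U]|>|G|-m$. Delete a maximal weak set for $(V(G),V(G),\Delta,m)$. The standard system on the remaining vertices has capacity $|F|$. Obtain the image of the root by extending at an arbitrary slot, and grow each other vertex from its parent. ∎

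## 3. Reduction to a host with about $n$ vertices

**Proposition 7.** *Let $t=\Delta m$, and let $T$ be a tree with $n\ge1000t$ vertices and maximum degree at most Δ. Suppose that $|G|\ge m$, that $G$ satisfies (P1) and (P2), and that $G$ is $T$-free. Then $T$ has at most $3t$ leaves, and $G$ has an $m$-joined set $I$ with*
$$|I|\ge n-250t,\qquad|N[I]|\le n+250t.$$

*Proof.* By (P2), every set $A$ with $|N[A]|\le2n-2$ is $m$-joined.

Root $T$ at a leaf. Call a subtree *initial* if it contains the root, and let $\ell$ be the number of childless vertices. Let $W$ be a maximal weak set for $(V(G),V(G),\Delta,m)$. The standard system on $V(G)\setminus W$ has capacity $n-3t$. We call it the *global system*, and grow initial subtrees in it as in Corollary 6.

Suppose that $\ell\ge3t$. As in [1], grow all of $T$ except $3t$ childless vertices, and attach these by Hall's theorem. Hall's condition for at most $\Delta(m-1)$ of them follows from safety. A larger set has at least $m$ parents, whose images have at least $3t$ unused neighbours by (P1). This embeds $T$, a contradiction.

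Hence $\ell<3t$, and $T$ has at most $3t$ leaves. We use three elementary consequences.

- At most $3t$ edges leave any initial subtree.
- Any $p$ vertices have at most $p+3t$ children in total.
- At most $6t$ vertices do not have exactly one child.

**Step 1: a set whose complement expands.** Grow $T$ in the global system for as long as possible. We obtain an initial subtree with image $S$, where $n-3t\le|S|<n$. The hypothesis of Lemma 5(ii) now fails, so some $m$-set $U_0$ has $|N[U_0]\setminus(S\cup W)|\le2t$.

Put $B=N[U_0]$ and $O=V(G)\setminus B$. Then $|B\setminus S|\le3t$, and (P1) gives
$$n\le|B|\le n-1+3t,\qquad|S\setminus B|\le3t.$$
There are no edges between $U_0$ and $O$, so (P2) gives
$$|N[U]\cap O|\ge n-3t\quad\text{for every $m$-set }U\subseteq O.\tag{1}$$

**Claim.** *Let an initial subtree be embedded with image $S_0$, where $|S_0\cap B|\ge15t$. For $v\in S_0$, let $c(v)$ count the unembedded children of its preimage. Let $W'\subseteq O$ satisfy $|W'|<m$, and suppose that $O'=O\setminus(S_0\cup W')$ $(2\Delta,m)$-expands into itself. Then some nonempty $U\subseteq\{v\in S_0:c(v)>0\}$ satisfies*
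$$|N[U]\cap O'|<2\sum_{v\in U}c(v).$$

Suppose not. Give each $v\in S_0$ exactly $c(v)$ slots and each $v\in O'$ exactly Δ slots, with list $N[v]\cap O'$ in both cases. Take $\tau=4t$. By (1), every $m$-set $U\subseteq O'$ has
$$|N[U]\cap O'|\ge n-4t-|S_0\cap O|\ge n-|S_0|+11t.$$
In any set of slots, at least half are of the same kind. Our two expansion assumptions and this inequality therefore show that the empty assignment is safe.

There are at most $3t$ slots of the first kind. So any set of more than $4t$ slots involves at least $m$ vertices of $O'$. Lemma 5(ii) can thus be applied $n-|S_0|$ times, completing a copy of $T$. This proves the claim.

**Step 2: a joined set inside $B$.** Roll the embedding from Step 1 back to its first $20t$ vertices. Its image $S_0$ has $|S_0\cap B|\ge17t$. Start with $A=W'=\varnothing$, and repeat the following while $|A|<40t$.

1. Enlarge $W'$ to a maximal weak set for $(O,O\setminus S_0,2\Delta,m)$.
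2. Take the set $U$ given by the claim, and add it to $A$.
3. Grow all missing children of the vertices of $U$ in the global system, and update $S_0$.

The sets $U$ are disjoint and nonempty, and have size at most $3t$. Thus $|A|\le43t$ throughout, at most $46t$ children are added, and $|S_0|\le66t$. So the capacity is never exceeded, and (1) gives the hypothesis of Lemma 4 in each round. Also, $W'$ remains weak when $S_0$ grows.

At the end,
$$|N[A]\cap O|\le|S_0|+|W'|+2\cdot46t\le160t.$$
By (1), $|A\cap O|<m$. Replace $A$ by a subset of $A\cap B$ of size $35t$. Then $|B\cup N[A]|\le n+163t$. Hence $A$ is $m$-joined, and (P1) gives
$$|B\setminus N[U]|\le163t\quad\text{for every $m$-set }U\subseteq A.\tag{2}$$

**Step 3: few independent edges leave $B\setminus A$.** Suppose that $\mathcal M$ is a matching of size $170t$ between $B\setminus A$ and $O$. Now let $W'$ be a maximal weak set for $(O,O\setminus V(\mathcal M),2\Delta,m)$. Let $Y$ consist of the ends in $B$ of those edges of $\mathcal M$ that avoid $W'$, so $|Y|\ge169t$.

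By (2), every $m$-subset of $A$ has at least $6t$ neighbours in $Y$. By Lemma 4, some $A'\subseteq A$ with $|A'|\ge34t$ $(\Delta,m)$-expands into $Y$.

Take an initial subtree with $20t$ vertices. Repeatedly add to it any adjacent vertex that does not have exactly one child. The resulting subtree $T_1$ has at most $26t$ vertices. It has at most $3t$ outside neighbours, each with exactly one child.

Embed $T_1$ in $A'$ by Corollary 6. Embed its outside neighbours in $Y$ by Hall's theorem, and embed their children along $\mathcal M$. Let $S_0$ be the image, and put $O'=O\setminus(S_0\cup W')$.

Since $S_0\cap O\subseteq V(\mathcal M)$, the set $O\setminus W'$ $(2\Delta,m)$-expands into $O'$. By (1), its $m$-subsets $U$ have $|N[U]\cap O'|\ge6t$. Every $v\in S_0$ with $c(v)>0$ lies in $O\setminus W'$, and $\sum_vc(v)\le3t$. This contradicts the claim.

So a maximal matching $\mathcal M$ between $B\setminus A$ and $O$ has fewer than $170t$ edges. The set $I=B\setminus(A\cup V(\mathcal M))$ satisfies $N[I]\subseteq B\cup V(\mathcal M)$, and is as required. ∎

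## 4. A covering lemma

Suppose that an induced subforest of $T$ has been embedded, and let $Q$ be a set of further vertices of $T$. Call $Q$ *$L$-admissible* if every component of $T[Q]$ either

- sends exactly one edge to the embedded part, or
- is a *bridge*: a path with at least $L$ vertices that sends exactly two edges to the embedded part, one from each end.

Direct each component away from one of these edges. Every vertex of $Q$ then has a parent; children always belong to $Q$. A *marking* is a set $M\subseteq Q$ containing the first vertex of every component and the last $L$ vertices of every bridge.

A set $Z$ *has $D$-stars in* $X$ if there are disjoint $D$-sets $S_z\subseteq X$, for $z\in Z$, with $z$ adjacent to all of $S_z$.

**Lemma 8.** *Let $d,D\ge2$, $D'>d$, $1\le a\le b$ and $L\ge2\lceil\log b\rceil+2$ be integers. Let $Q$ be $L$-admissible with marking $M$. Suppose that each vertex of $T$ has at most $D$ neighbours in $Q$ and at most $d$ unmarked children.*

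*Let $X,R,Z$ be disjoint sets of unused vertices of $G$, where $Z$ has $D'$-stars in $X$. Let $A$ contain $X\cup R$ and the images of all embedded neighbours of $Q$. Suppose that $A$ is $(a,b)$-joined and $(D,a)$-expands into $R$, and that*
$$|R|\ge40d^2s,\qquad\text{where }s=b+Da+|Z|+|M|,\tag{3}$$
$$|X|+|R|/5\le|Q|\le|X|+|R|+|Z|-5(b-1)-3D(a-1).\tag{4}$$

*Then the embedding extends to $Q$, inside $X\cup R\cup Z$, so that:*

- *$M$ is mapped into $R$;*
- *at most $(a-1)/D'$ vertices of $Z$ remain unused;*
- *fewer than $a$ vertices of $X$ remain unused, and they have $D$-stars in the unused part of $R$.*

*Proof.* The standard system for $(A,R,D,a)$ has capacity $\rho=|R|-(b-1)-2D(a-1)$, which exceeds $6d^2s$. We postpone the last $L$ vertices of each bridge to Phase 3. In Phases 1 and 2, each step takes another unembedded vertex $u\in Q$ whose parent is embedded, say at $x$.

**Phase 1: covering $Z$.** Call $u$ *eligible* if it has a child and none of $u$, its children and its grandchildren is marked.

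Suppose that $u$ is eligible and that $x$ has a neighbour in $S_z$ for some unused $z\in Z$. Then put $u$ on that neighbour, put a child $u'$ of $u$ on $z$, and put all children of $u'$ on other vertices of $S_z$. In every other case, grow $u$ from $x$. Embedded vertices with unembedded neighbours in $Q$ always lie in $A$.

Stop once at least $4d^2s$ vertices of $Q$ are embedded. By (3) and (4) this happens, and at most $5d^2s$ are then embedded.

The unmarked vertices embedded so far have at least $4ds-|M|$ distinct parents, all in $Q$. At most $3|M|$ of these parents are ineligible, and at most $(d+2)|Z|$ were placed in $X\cup Z$. So at least $db$ eligible vertices were grown in $R$. They have at least $b$ distinct parents, whose images have no neighbour in $S_z$ for any $z$ that is still unused. By joinedness, those stars contain fewer than $a$ vertices in total. Thus at most $(a-1)/D'$ vertices of $Z$ are unused.

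**Phase 2: covering $X$.** If $u$ is unmarked and $x$ has an unused neighbour in $X$, put $u$ there. Otherwise grow $u$ from $x$. We check that the capacity suffices.

While at least $a$ vertices of $X$ are unused, joinedness shows that the unmarked vertices grown in this phase have fewer than $b$ parents. The number of vertices of $Q$ that are marked or have been grown is then at most
$$5d^2s+db+|M|\le6d^2s<\rho.$$

Once fewer than $a$ vertices of $X$ are unused, (4) shows that the number of vertices of $Q$ not placed in $X\cup Z$ is at most
$$|Q|-|X|-|Z|+2(a-1)\le\rho-4(b-1).\tag{5}$$

So the phase finishes. At its end the second alternative holds, since otherwise $|Q|\le|X|+|Z|+6d^2s<|X|+|R|/5$.

**Phase 3: closing the bridges.** Write $L=L_1+L_2$ with $L_1,L_2\ge\lceil\log b\rceil+1$. Consider a missing segment that must join $x_1,x_2\in A$.

From each $x_i$, grow a tree with $L_i$ levels, in which level $j$ has $\lceil b/2^{L_i-j}\rceil$ vertices and every vertex has at most two children. Its first level is a single vertex, and it has at most $L_i+2(b-1)$ new vertices. By (5), the capacity suffices.

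The two last levels are disjoint $b$-subsets of $A$, so there is an edge between them. Keep the resulting path, which has $L$ internal vertices, and unassign the rest of both trees using Lemma 5(i). Treat all bridges in turn.

Finally, the unused vertices of $X$ own at most $D(a-1)$ slots, all unassigned. Safety and Hall's theorem give the required $D$-stars. ∎

## 5. Embedding in a host with about $n$ vertices

In this section $d\ge2$ is an integer, and
$$D_*=10d,\qquad g=100d,\qquad\kappa=(2d)^{C_1},\qquad\varepsilon=d^{-C_2d}.$$
Here $C_1$ is a sufficiently large absolute integer, and $C_2$ is an absolute integer sufficiently large in terms of $C_1$.

Call $(G,I)$ an *$n$-host* if $I\subseteq V(G)$ is $m$-joined, every $m$-set $U\subseteq I$ has $|N[U]|\ge n$, and
$$|I|\ge(1-\varepsilon)n,\qquad|G|\le(1+\varepsilon)n,\qquad\Delta m\le\varepsilon n.$$

**Lemma 9.** *In an $n$-host there are sets $V\subseteq V(G)$ and $R_0\subseteq I':=I\cap V$ with the following properties.*

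*(i) $|V|=n-1+a_1$ with $1\le a_1\le2\varepsilon n$. Also $|I'|\ge0.99n$ and $|R_0|\le n/5$.*

*(ii) $I'$ is $(a,b)$-joined, where $a=\min\{a_1,m\}$ and $b=\lceil9D_*\varepsilon n\rceil$.*

*(iii) Let $Z\subseteq V$ satisfy $|Z|\le n/(40D_*)$, and let $Y\supseteq Z\cap R_0$. After deleting at most $|Y|/D_*$ of its vertices, $Z$ has $D_*$-stars in $R_0\setminus Y$.*

*Proof.* Write $|G|=n-1+a_0$, so $1\le a_0\le2\varepsilon n$. An $m$-subset of $I$ has fewer than $a_0$ vertices outside its closed neighbourhood. Hence
$$|I\setminus N[U]|<m\quad\text{for every $a_0$-set }U\subseteq V(G).\tag{6}$$

Let $W$ be a maximal weak set for $(V(G),I,4D_*,a_0)$. Put $V=V(G)\setminus W$, so $a_1=a_0-|W|$. By Lemma 4, $V$ $(4D_*,a_0)$-expands into $I'$. For an $a_1$-set $U\subseteq V$, applying (6) to $U\cup W$ gives $|I\setminus N[U]|<m+4D_*a_0\le b$. Since $I'$ is also $m$-joined, (ii) follows.

Take $R\subseteq I'$ of size $\lfloor n/10\rfloor$, and a maximal weak set $W^*$ for $(V,R,4D_*,a_0)$. Hall's theorem gives disjoint $4D_*$-subsets of the sets $N[w]\cap I'$, for $w\in W^*$. Let $R_0$ be their union with $R$. Then (i) holds. Moreover,
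$$|N[U]\cap R_0|\ge\min\{2D_*|U|,\,n/20\}\quad\text{for all }U\subseteq V.$$
For $|U|<a_0$, this follows by considering the larger of $U\cap W^*$ and $U\setminus W^*$. For other $U$ it follows from (6).

For (iii), Hall's theorem now gives disjoint $2D_*$-subsets of the sets $N[z]\cap R_0$, for $z\in Z$. Delete those $z$ whose subset has more than $D_*$ vertices in $Y$. ∎

A path in a tree is *bare* if all its vertices have degree 2 in the tree.

**Proposition 10.** *Let $(G,I)$ be an $n$-host. Let $T$ be an $n$-vertex tree with maximum degree at most Δ, and let $M_0\subseteq V(T)$ satisfy $|M_0|\le\varepsilon n$. Suppose that either*

*(A) $d=\Delta$, or*

*(B) $d=2$, and all but at most $\varepsilon n$ vertices of $T$ are covered by at most $\varepsilon n/\log n$ disjoint bare paths.*

*Then $T$ embeds in $G$ with $M_0$ mapped into $I$.*

*Proof.* Apply Lemma 9. Delete $a_1-a$ vertices of $I'\setminus R_0$ from both $V$ and $I'$. Now $|V|=n-1+a$, and $J=I'\setminus R_0$ has at least $n/2$ vertices.

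Put $n_0=n$. For $1\le i\le q$, put
$$n_i=g^{q-i}\kappa^2a,\qquad b_i=n_i/\kappa,\qquad D_i=2^{q-i}D_*,$$
where $q$ is chosen so that $n/g^2<n_1\le n/g$. Since $a\le\varepsilon n$, we have $q\ge2$. Note that $D_ia\le D_*n_i/\kappa^2$. Finally, put $a'=\lceil a/(10D_*)\rceil$.

**Step 1: random layers.** Choose disjoint sets $V'_1,\dots,V'_q\subseteq J$ of sizes $n_1,\dots,n_q$ uniformly at random, and let $V'_0$ be the rest of $I'$. We claim that, with positive probability,
$$V'_{i-1}\cup V'_i\text{ is $(a,b_i)$-joined for all }i,\qquad V'_{q-1}\cup V'_q\text{ is $a'$-joined.}\tag{7}$$

The assertion for $i=1$ holds because $b\le b_1$. A uniformly random $p$-subset of an $(a,b)$-joined set $J$ fails to be $(a,c)$-joined with probability at most
$$\binom{|J|}{a}\binom bc\Big(\frac p{|J|}\Big)^{a+c}\le\Big(\frac{ep}a\Big)^a\Big(\frac{ebp}{c|J|}\Big)^c.\tag{8}$$
For $i\ge2$, take $p=(g+1)n_i$ and $c=b_i$. The first factor on the right is at most $e^{b_i}$, because $n_i/a\ge\kappa^2$. The second is at most $e^{-2b_i}$, by the choice of $\varepsilon$. These failure probabilities sum to less than $1/4$.

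The set $V'_{q-1}\cup V'_q$ has size at most $\kappa^3a'$. It has the same distribution as a random subset of a random set $J_1\subseteq J$ of size $\kappa^8a'$. By (8), $J_1$ fails to be $(a,a')$-joined with probability at most
$$\Big((e\kappa^8)^{10D_*+1}\,b/|J|\Big)^{a'}\le1/4.$$
This holds because $(e\kappa^8)^{10D_*+1}=d^{O(C_1d)}$ and $b/|J|\le20D_*\varepsilon$.

If $J_1$ is $(a,a')$-joined, then it is $(a',a)$-joined. By (8) again, the random subset then fails to be $a'$-joined with probability at most $(e\kappa^3\cdot10eD_*\kappa^{-5})^{a'}\le1/4$. So we may fix layers satisfying (7).

**Step 2: cleaning the layers.** Put $W_0=W_{q+1}=\varnothing$. For $i=q,\dots,1$, let $W_i$ be a maximal weak set for
$$\big(V'_{i-1}\cup(V'_i\setminus W_{i+1}),\ V'_i\setminus W_{i+1},\ D_i,\ a\big).$$
Lemma 4 applies, since $n_i-a-b_i>2D_ia$. Put $V_i=V'_i\setminus(W_i\cup W_{i+1})$ for $0\le i\le q$. For $i\ge1$, we have $n_i-2a\le|V_i|\le n_i$, and $V_{i-1}\cup V_i$ $(D_i,a)$-expands into $V_i$.

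Let $Z=V\setminus(V_0\cup\dots\cup V_q)$. Then
$$|Z|\le2\varepsilon n+qa\le2\varepsilon n+n_1/\kappa^2.$$
Apply Lemma 9(iii) with $Y=W_1$. After *discarding* at most $(a-1)/D_*$ vertices, $Z$ has $D_*$-stars in $R_0\cap V_0$.

**Step 3: splitting the tree.** We choose sets $F_0\supseteq F_1\supseteq\dots\supseteq F_q=\varnothing$ of vertices of $T$, with $|F_0|\ge0.9n$, such that
$$n_i/4\le|F_i|\le n_i/2\quad\text{and}\quad N_T[F_i]\subseteq F_{i-1}\qquad(1\le i<q).\tag{9}$$
Note that 4 divides $n_i$ for $i\ge1$.

*Case (A).* Root $T$, and let $F_0$ consist of all non-root vertices. Each $F_i$ will be a union of at most $d$ full subtrees rooted at children of one vertex. Since $n_{i-1}\ge gn_i$, some vertex of $F_{i-1}$ has at least $n_i/4$ proper descendants. Choose a deepest such vertex. Each subtree rooted at one of its children has at most $n_i/4$ vertices, so a union of some of these subtrees satisfies (9).

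*Case (B).* Remove both ends from each given path. Let $F_0$ be the union of the resulting paths that have at least $\kappa\log n$ vertices. Then $|F_0|\ge0.9n$. Each $F_i$ will be a union of paths with at least $\kappa\log n_i$ vertices each. Given $F_{i-1}$, select interiors of its paths until their total size first reaches $n_i/4$. If the last has more than $n_i/4$ vertices, shorten it to that size. This gives $F_i$, since both $\kappa\log n_{i-1}-2$ and $n_i/4$ are at least $\kappa\log n_i$.

Put $Q_i=F_{i-1}\setminus F_i$ and $L_i=2\lceil\log b_i\rceil+2$. Once $T-F_{i-1}$ is embedded, $Q_i$ is $L_i$-admissible, and every vertex has at most $d$ neighbours in $Q_i$. Mark the vertices required by the definition of a marking, and all vertices of $Q_i$ with a neighbour in $F_i$.

In case (A), this marks at most $d+1$ vertices. In case (B), each path of $F_{i-1}$ contributes at most $3\log n_{i-1}$ marked vertices. In both cases the total is at most $3n_{i-1}/\kappa$. For $i=1$, also mark $M_0\cap Q_1$.

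**Step 4: the embedding.** Embed $T-F_0$ in $V_0\setminus R_0$ by Corollary 6; this set has at least $n/3$ vertices. We then embed $Q_1,\dots,Q_q$ in turn. At the start of stage $i$, the following hold.

- The embedded neighbours of $Q_i$ lie in $V_{i-1}$, and $V_i,\dots,V_q$ are unused.
- The other unused, undiscarded vertices of $V$ form a set $X\subseteq V_{i-1}$ and a set $Z$ with $D'$-stars in $X$.
- For $i=1$, the set $Z$ is the one from Step 2 and $D'=D_*$. For $i\ge2$, we have $|Z|<a$ and $D'=D_{i-1}$.

Apply Lemma 8 with $A=V_{i-1}\cup V_i$, $R=V_i$ and $D=D_i$. Use the joinedness parameters $(a,b_i)$ if $i<q$, and $(a',a')$ if $i=q$. Then discard the unused vertices of $Z$, and let the unused vertices of $X$ be the new $Z$. By Lemma 8 and (9), the three properties persist. It remains to check (3) and (4).

The estimates above give $s\le10g^2n_i/\kappa$, so (3) holds.

The total number of discarded vertices is at most
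$$(a-1)\Big(\frac2{D_*}+\sum_{1\le j<q}\frac1{D_j}\Big)\le\frac{a-1}2.$$
Since $|V|=n-1+a$, at each stage there is $\xi$ with $(a-1)/2\le\xi\le a-1$ and
$$|Q_i|=|X|+|Z|+|V_i|+\sum_{j>i}|V_j|-|F_i|-\xi.$$

For $i<q$, we have $\sum_{j>i}|V_j|\le n_i/100$. By (9),
$$|X|+n_i/5\le|Q_i|\le|X|+|Z|+|V_i|-n_i/5,$$
which implies (4).

For $i=q$, we have $|Q_q|=|X|+|Z|+|V_q|-\xi$. The lower bound in (4) is immediate. The upper bound holds because $a'-1\le(a-1)/(10D_*)$, so
$$(5+3D_*)(a'-1)\le(a-1)/2\le\xi.$$

Thus $T$ is embedded. Vertices outside $I$ occur only in the first set $Z$, which the marked vertices avoid. Hence $M_0$ is mapped into $I$. ∎

When there are $10\Delta m$ vertices to spare, one stage is enough.

**Proposition 11.** *Let $d=2$, and let $(G,I)$ be an $n$-host. Let $T$ be a tree with maximum degree at most Δ, with at most $\varepsilon n$ leaves, and with $(1-\varepsilon)n\le|T|\le n-10\Delta m$. Let $M_0\subseteq V(T)$ satisfy $|M_0|\le\varepsilon n$. Then $T$ embeds with $M_0$ mapped into $I$, leaving at least $n-|T|-m$ vertices of $I$ unused.*

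*Proof.* Apply Lemma 9. Choose $R'\subseteq I'\setminus R_0$ of size $\lfloor n/2\rfloor$, and a maximal weak set $W$ for $(I',R',\Delta,m)$. Put $A=I'\setminus W$ and $R=R'\setminus W$. Root $T$ at a leaf, and embed the root in $A\setminus(R\cup R_0)$. Let $X$ be the unused part of $A\setminus R$.

By Lemma 9(iii) with $Y=W$, deleting at most $m/D_*$ vertices from $V\setminus I'$ leaves a set $Z$ with $D_*$-stars in $X$.

Let $Q$ be the set of non-root vertices. Mark the child of the root, the vertices of $M_0\cap Q$, and every vertex that has a sibling. At most $3\varepsilon n+1$ vertices are marked, and every vertex has at most one unmarked child.

Apply Lemma 8 with $a=b=m$, $D=\Delta$ and $D'=D_*$. Condition (3) holds because $s\le8\varepsilon n$. Condition (4) holds because $|X|+|R|/5\le0.7n$ and $|X|+|R|+|Z|\ge n-1-2m$. At most $2m/D_*\le m$ vertices of $V\setminus I'$ remain unused. Since $|V|\ge n$, the result follows. ∎

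## 6. Proof of Theorem 3

Suppose that $G$ is $T$-free, and put $t=\Delta m$. Take $I$ from Proposition 7, and replace $G$ by $G[N[I]]$. Subsets of $I$ keep their neighbourhoods.

Under (a), take $d=\Delta$. For large $C$ we have $250t\le\varepsilon n$, so $(G,I)$ is an $n$-host. Proposition 10(A) then embeds $T$, a contradiction.

Now assume (b), and take $d=2$. Then $\varepsilon$ is an absolute constant. Writing $x=n/m$, we have $\log n\le\log x+x/C$ and $x\ge C$. So, for large $C$, every $E\subseteq I$ with $|E|\le20t$ has the following property, where $n'=n-|E|$:
$$(G-E,\,I\setminus E)\text{ is an $n'$-host},\qquad250t\le\varepsilon n',\qquad20m\le\varepsilon n'/\log n'.\tag{10}$$

**Removing leaves.** Put $T_0=T$ and $E_0=\varnothing$. For $j=1,\dots,2\Delta$, as long as possible, choose a set $\Lambda_j$ of $10m$ leaves of $T_{j-1}$ with distinct neighbours, and put $T_j=T_{j-1}-\Lambda_j$. We call these neighbours the *parents* of $\Lambda_j$.

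In the same round, choose $R_j\subseteq I\setminus E_{j-1}$ of size $3m$, and a maximal weak set $W_j$ for $(I,R_j,1,m)$. Put $E_j=E_{j-1}\cup R_j\cup W_j$. Then $|E_j|\le4mj$, and $I\setminus W_j$ $(1,m)$-expands into $R_j$ by Lemma 4.

Let $r$ be the number of rounds performed. Let $M_0$ consist of the vertices of $T_r$ adjacent in $T$ to a removed vertex. Then $|M_0|\le20t$, and $T_r$ has at most $3t$ leaves.

**Embedding $T_r$.** We embed $T_r$ in $G-E_r$, with $M_0$ mapped into $I$, so that at least $10mr-m$ vertices of $I$ are unused.

If $r=2\Delta$, then $|T_r|=n-20t\le n-|E_r|-12t$. Use Proposition 11 and (10) with $E=E_r$.

If $r<2\Delta$, then fewer than $10m$ vertices of $T_r$ are adjacent to leaves. The tree $T^\circ$ obtained by deleting the leaves of $T_r$ therefore has fewer than $10m$ leaves, and fewer than $10m$ vertices of degree at least 3. Delete from $T^\circ$ these branch vertices and all neighbours of leaves of $T_r$. What remains is a union of fewer than $20m$ bare paths of $T_r$, covering all but at most $3t+20m$ of its vertices. Choose $E$ with $E_r\subseteq E\subseteq I$ and $|E|=10mr$. Then $n'=|T_r|$, so Proposition 10(B) and (10) give the embedding.

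**Restoring the leaves.** For $j=r,\dots,2$, we embed $\Lambda_j$ in $I\setminus E_{j-1}$. When its turn comes, its parents lie in $I\setminus E_j$ and $R_j$ is unused. So sets of fewer than $m$ parents satisfy Hall's condition in $R_j$. The number of unused vertices of $I\setminus E_{j-1}$ is at least
$$10mj-m-4m(j-1)\ge15m.$$
As $I$ is $m$-joined, any $m$ parents have at least $14m$ neighbours among these. Hall's theorem therefore embeds $\Lambda_j$.

If $r\ge1$, we finally embed $\Lambda_1$, allowing all unused vertices of $G$. Sets of fewer than $m$ parents satisfy Hall's condition in $R_1$. By (P1), any $m$ parents have at least $n-|T_1|=10m$ unused neighbours. Hence $G$ contains $T$, a contradiction. ∎

## 7. Proof of Theorem 2

Let $p=\lfloor m/4\rfloor\ge m/7$. Take a path on $p$ vertices, and attach leaves until each path vertex has degree Δ. The resulting tree $T$ has $n=p(\Delta-1)+2\ge\Delta m/8$ vertices, and is dominated by $p$ of them.

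Put $N=n+m-1$ and $x=N/m\ge\Delta/8$. Let $G_0$ be a random graph on $N$ vertices in which each pair is independently a non-edge with probability $x^{-3/m}$. The probability that $G_0$ is not $m$-joined is at most
$$\binom Nm^2x^{-3m}\le(e^2/x)^m.$$

For a fixed $p$-set $U$, the number of vertices outside $N[U]$ is binomial with mean at least $(N-p)x^{-3/4}\ge mx^{1/4}/2$. By Chernoff's bound and a union bound, the probability that this number is less than $m$ for some $U$ is at most
$$(ex)^m\exp(-mx^{1/4}/16).$$

For large $\Delta_0$, these two probabilities sum to less than 1. So there is an $m$-joined graph $G_0$ in which every $p$-set has a closed neighbourhood of size at most $n-1$. This graph is $T$-free.

Add $k-2$ disjoint cliques of order $n-1$. The resulting graph is $T$-free and has $(k-1)(n-1)+m$ vertices. In a copy of $K_{m,\dots,m}$ in its complement, each added clique could meet only one class. Two classes would then lie in $G_0$, contradicting $m$-joinedness. Hence $R(T,K_{m,\dots,m})>(k-1)(n-1)+m$. ∎
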